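\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\cv}{conv}
\DeclareMathOperator{\dist}{dist}
\newcommand{\E}[1]{\mathbb{E}\!\left[#1\right]}
\renewcommand{\P}[1]{\mathbb{P}\!\left(#1\right)}
\newcommand{\ip}[1]{\left\langle #1 \right\rangle}

\title{Bounding the probability that a random convex hull misses a given point by counting subsamples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
    Given a random vector $X$ in $\R^d$ and a point $\theta$ of Tukey depth $\alpha>0$,
    let $N$ be the number of independent copies of $X$ needed for their convex hull
    to contain $\theta$ with probability at least $1/2$.
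    Hayakawa, Lyons and Oberhauser proved that $1/2\le\alpha N\le 3d+1$.
    We give a half-page proof of this theorem,
    including its $\ve$-relaxed form with failure probability below $2^{-d}$.
    The proof counts the subsamples whose convex hull is as close to $\theta$
    as that of the whole sample,
    and shows that $n$ points miss $\theta$ with probability at most $2^d(1-\alpha/2)^n$.
    It needs no general position, smoothing or recursion.
    Weighting the count recovers the full tail estimate of the original paper,
    gives $\alpha N\le d+\mathcal{O}(\sqrt d)$,
    and covers independent vectors with different distributions.
\end{abstract}

\section{Introduction}
Fix a point $\theta\in\R^d$ and draw random points one after another.
When can we expect them to surround $\theta$?
To make the question precise, take independent copies $X_1,X_2,\ldots$
of a random vector $X$ in $\R^d$ and put
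\[
    p_{n,X}(\theta):=\P{\theta\in\cv\{X_1,\ldots,X_n\}},
    \qquad
    N_X(\theta):=\inf\{n\mid p_{n,X}(\theta)\ge1/2\}.
\]
\citet{wen62} computed $p_{n,X}(0)$ for symmetric distributions in general position,
and his formula gives $N_X(0)=2d$.
\citet{wag01} proved that no absolutely continuous distribution does better.
A bound in the other direction, valid for all distributions,
was found by \citet*{hlo23}.
The purpose of this paper is to prove their bound by a single first-moment computation.

We use their notation.
In particular, $\ip{\cdot,\cdot}$ is an arbitrary inner product on $\R^d$,
and $\|\cdot\|$ and $\dist$ are the associated norm and distance.

\subsection{Tukey depth and sample size}\label{sec:depth}
For $\ve\ge0$, set
\begin{align*}
    \alpha_X^\ve(\theta)&:=\inf_{\|c\|=1}\P{\ip{c,X-\theta}\le\ve},\\
    p_{n,X}^\ve(\theta)&:=\P{\dist(\theta,\cv\{X_1,\ldots,X_n\})\le\ve}.
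\end{align*}
Then $p^0_{n,X}=p_{n,X}$, and $\alpha_X:=\alpha_X^0$ is the halfspace depth of \citet{tuk75}.
The result we reprove reads as follows.

\begin{thm}[{\citealt[Theorems 14 and 16]{hlo23}}]\label{thm:hlo}
    The following hold for every random vector $X$ in $\R^d$ and every $\theta\in\R^d$.
    \begin{itemize}
        \item[(a)] If $\ve\ge0$ and $n\alpha_X^\ve(\theta)\ge3d$,
        then $p_{n,X}^\ve(\theta)>1-2^{-d}$.
        \item[(b)] If $\alpha_X(\theta)=0$, then $N_X(\theta)=\infty$. Otherwise,
        \[
            \frac1{2\alpha_X(\theta)}\le N_X(\theta)
            \le\left\lceil\frac{3d}{\alpha_X(\theta)}\right\rceil,
            \qquad\text{and so}\qquad
            \frac12\le\alpha_X(\theta)N_X(\theta)\le3d+1.
        \]
    \end{itemize}
\end{thm}

All the difficulty lies in (a), whose original proof has four stages.
First, for $X$ with a density, the failure event is partitioned according to
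the face of the random polytope nearest to $\theta$,
which leads to a recursive inequality in $n$ (Proposition 10 there).
The density assumption is then removed by smoothing (Lemma 12),
the recursion is solved (Proposition 13),
and the resulting expression is maximized over the depth (Theorem 14).

Two later arguments give related bounds.
\citet[Proposition 11]{ler23} treats absolutely continuous distributions
through the theory of \citet{wag01}.
\citet[Theorem 1.3]{paf25} give a short deduction from the $\ve$-net theorem,
at the cost of a factor of order $1+\log(1/\alpha_X(\theta))$.

\subsection{Random sampling and sample compression}\label{sec:compression}
Our proof borrows two ideas.
The first is the geometric starting point of \citet{hlo23}:
the point of the hull nearest to $\theta$ depends on at most $d$ sample points,
and it provides a halfspace to which the definition of depth applies.

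The second is that an object determined by few sample points often survives
when we pass to a subsample.
This principle underlies the work of \citet{cla89} and \citet{cha90},
and its leave-one-out form is the sampling lemma of \citet{gar01}.
The arguments closest to ours concern stable compression schemes.
We describe them in the present notation, with $\alpha$ for the depth.
\citet{bou20} cut the sample into $2d$ blocks and take a union bound over the choices of $d$ blocks.
When $2d$ divides $n$, this gives a failure probability of at most
$\binom{2d}{d}(1-\alpha)^{n/2}$,
which yields the right order of $N_X$ but is too weak for Theorem \ref{thm:hlo}(a).
\citet[Theorem 2]{ber25} obtains the stronger estimate
\begin{equation}
    \min_{d\le m\le n}\binom nd\binom md^{-1}(1-\alpha)^{n-m}
    \label{eq:berger}
\end{equation}
by augmenting the problem so that the determining set is unique and then using exchangeability.
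To reach (a) from it, one must still choose $m$ and estimate the binomial coefficients.
Longer arguments give sharp binomial tails for convex programs \citep{cam08}
and for general LP-type problems \citep{cal26};
the witnesses defined below are a variant of the successful sets in the latter paper.

Our contribution is the way the two ideas are combined.
We do not select a determining set or a family of blocks.
We count \emph{all} subsamples that retain the nearest point.
Ties only enlarge this count, so degenerate distributions need no separate treatment,
and the expectation is bounded by the binomial theorem.
In view of the sharp tails just mentioned,
we claim no priority for the improved constants in the i.i.d.\ case.

\subsection{Organization of the paper}
The rest of the paper has three main sections.
\begin{itemize}
    \item Section \ref{sec:count}: The complete proof of Theorem \ref{thm:hlo}
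    \item Section \ref{sec:weight}: Sharper tails and non-identical distributions
    \item Section \ref{sec:app}: A sample size bound in terms of third moments
\end{itemize}
The inequality behind Section \ref{sec:count} is the following (Theorem \ref{thm:count}):
\begin{thm*}
    For every random vector $X$ in $\R^d$ and all $\theta\in\R^d$, $\ve\ge0$ and $n\ge1$,
    \[
        1-p_{n,X}^\ve(\theta)\le2^d\left(1-\frac{\alpha_X^\ve(\theta)}2\right)^n.
    \]
\end{thm*}
\noindent
Sections \ref{sec:weight} and \ref{sec:app} collect by-products
and are not needed for Theorem \ref{thm:hlo}.
Section \ref{sec:conclusion} concludes.

\section{Bounds of $p_{n,X}^\ve$ and $N_X$ via counting subsamples}\label{sec:count}
Replacing $X$ by $X-\theta$, we assume from now on that $\theta=0$ and drop it from the notation.
The only result we quote is Carath\'eodory's theorem:
a point in the convex hull of a subset of a $k$-dimensional affine space
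is a convex combination of at most $k+1$ points of that subset.

\begin{thm}\label{thm:count}
    For every random vector $X$ in $\R^d$ and all $\ve\ge0$ and $n\ge1$,
    \[
        1-p_{n,X}^\ve\le2^d\left(1-\frac{\alpha_X^\ve}2\right)^n.
    \]
\end{thm}

\begin{proof}
    Write $\alpha=\alpha_X^\ve$.
    For a nonempty $S\subset\{1,\ldots,n\}$,
    let $h_S$ be the unique point of least norm in $\cv\{X_i\}_{i\in S}$,
    and let $h:=h_{\{1,\ldots,n\}}$.
    Since $\|h+s(X_i-h)\|^2$ is minimized over $s\in[0,1]$ at $s=0$, we have
    \begin{equation}
        \ip{h,X_i}\ge\|h\|^2,\qquad i=1,\ldots,n.
        \label{eq:support}
    \end{equation}
    Call $S$ a \emph{witness} if $\|h_S\|=\|h\|>\ve$.
    In that case $h_S=h$, by uniqueness.

    \emph{If $\|h\|>\ve$, there are at least $2^{n-d}$ witnesses.}
    Express $h$ as a convex combination $\sum_i\lambda_iX_i$.
    As $\sum_i\lambda_i\ip{h,X_i}=\|h\|^2$,
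    \eqref{eq:support} puts every $X_i$ with $\lambda_i>0$
    in the hyperplane $\{x\mid\ip{h,x}=\|h\|^2\}$, which has dimension $d-1$.
    By Carath\'eodory's theorem, $h\in\cv\{X_i\}_{i\in B}$ for some $B$ with $|B|\le d$.
    Every superset of $B$ is a witness.

    \emph{A fixed $S$ is a witness with probability at most $(1-\alpha)^{n-|S|}$.}
    Condition on $(X_i)_{i\in S}$, which fixes $h_S$.
    We may suppose $\|h_S\|>\ve$, and we put $c:=h_S/\|h_S\|$.
    If $S$ is a witness, then \eqref{eq:support} gives $\ip{c,X_j}>\ve$ for all $j\notin S$.
    These $n-|S|$ events are conditionally independent,
    and each has conditional probability at most $1-\alpha$ by the definition of $\alpha$.

    Combining the two statements, we get
    \[
        2^{n-d}\,\P{\|h\|>\ve}
        \le\E{\text{number of witnesses}}
        \le\sum_{S\subset\{1,\ldots,n\}}(1-\alpha)^{n-|S|}
        =(2-\alpha)^n.
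    \]
    This is the assertion, because $\P{\|h\|>\ve}=1-p_{n,X}^\ve$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hlo}]
    If $n\alpha_X^\ve\ge3d$, then Theorem \ref{thm:count} and $e^3>16$ give
    \[
        1-p_{n,X}^\ve\le2^de^{-n\alpha_X^\ve/2}\le\bigl(2e^{-3/2}\bigr)^d<2^{-d}.
    \]
    This proves (a), and its case $\ve=0$ is the upper bound in (b).

    The rest is the union bound of \citet{hlo23}.
    If the hull contains $0$ and $\|c\|=1$, then $\ip{c,X_i}\le0$ for some $i$.
    Hence $p_{n,X}\le n\P{\ip{c,X}\le0}$, and the infimum over $c$ gives $p_{n,X}\le n\alpha_X$.
    Thus $p_{n,X}\ge1/2$ requires $n\alpha_X\ge1/2$.
\end{proof}

\begin{rem}
    Each $\|h_S\|$ is a continuous function of the sample,
    so being a witness is a measurable event,
    and the conditioning above is Fubini's theorem.
    The set $B$ appears only in a deterministic statement
    and need not be unique or measurably chosen.
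    In particular, the sample may have repeated points or lie in a hyperplane.
\end{rem}

\begin{rem}
    Two of the earlier estimates are single layers of our count.
    Suppose $n>d$.
    When $\|h\|>\ve$, there are at least $n-d$ witnesses of size $n-1$,
    while a fixed set of that size is a witness with probability at most
    $(1-\alpha_X^\ve)(1-p^\ve_{n-1,X})$. Hence
    \[
        (n-d)(1-p_{n,X}^\ve)\le n(1-\alpha_X^\ve)(1-p_{n-1,X}^\ve),
    \]
    which is the recursion of \citet[Proposition 10]{hlo23} without the density assumption.
    Likewise, for $d\le m\le n$, at least $\binom{n-d}{m-d}$ of the $\binom nm$ sets of size $m$
    are witnesses when $\|h\|>\ve$, and this gives the bound \eqref{eq:berger}.
    Summing over all sizes is what makes the binomial coefficients disappear.
\end{rem}

\section{Sharper bounds via weighted counting}\label{sec:weight}
The proof of Theorem \ref{thm:count} never permutes the sample,
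so the vectors need not share a distribution.
We are also free to weight each witness according to its size.
In this section, $X_1,\ldots,X_n$ are any independent random vectors in $\R^d$,
and for a fixed $\ve\ge0$ we write
\[
    \alpha_i:=\alpha_{X_i}^\ve,\qquad
    q:=\P{\dist(0,\cv\{X_1,\ldots,X_n\})>\ve}.
\]

\begin{thm}\label{thm:weight}
    For every $t\in(0,1)$,
    \[
        q\le t^{-d}\prod_{i=1}^n\bigl(1-(1-t)\alpha_i\bigr).
    \]
\end{thm}
\begin{proof}
    Give $S$ the weight $t^{|S|}(1-t)^{n-|S|}$ in the proof of Theorem \ref{thm:count}.
    The supersets of $B$ have total weight $t^{|B|}\ge t^d$,
    and a fixed $S$ is a witness with probability at most $\prod_{j\notin S}(1-\alpha_j)$.
    Bounding the expected total weight of the witnesses from both sides gives
    \[
        t^dq\le\sum_{S\subset\{1,\ldots,n\}}t^{|S|}\prod_{j\notin S}(1-t)(1-\alpha_j)
        =\prod_{i=1}^n\bigl(t+(1-t)(1-\alpha_i)\bigr).\qedhere
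    \]
\end{proof}

One choice of $t$ recovers the tail estimate of \citet[Proposition 13]{hlo23},
on which their results about interior bodies of random polytopes rest.
Their bound is the last expression in the next corollary.

\begin{cor}
    If $\alpha_1=\cdots=\alpha_n=\alpha\in(0,1)$ and $n\ge d/\alpha$, then
    \[
        q\le\left(\frac{en\alpha}d\right)^d(1-\alpha)^{n-d}
        \le\left(\frac{n\alpha}d\right)^d(1-\alpha)^{n-d-d/\alpha}.
    \]
\end{cor}
\begin{proof}
    Take $t=d(1-\alpha)/(n\alpha)$, for which $1-(1-t)\alpha=(1-\alpha)(1+d/n)$.
    The first inequality follows from $(1+d/n)^n\le e^d$,
    and the second from $e\le(1-\alpha)^{-1/\alpha}$.
\end{proof}

Another choice gives the correct leading constant.

\begin{cor}\label{cor:constant}
    If $\delta\in(0,1)$ and
    $\sum_{i=1}^n\alpha_i\ge\bigl(\sqrt d+\sqrt{\log(1/\delta)}\bigr)^2$,
    then $q\le\delta$.
\end{cor}
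\begin{proof}
    Let $s:=\sqrt{\log(1/\delta)/d}$, so that $\sum_i\alpha_i\ge(1+s)^2d$.
    With $t=1/(1+s)$,
    \[
        q\le(1+s)^d\exp\left(-\frac s{1+s}\sum_{i=1}^n\alpha_i\right)
        \le e^{sd-s(1+s)d}=\delta.\qedhere
    \]
\end{proof}

\begin{rem}
    For $\alpha_X>0$, the case $\delta=1/2$ gives
    $\alpha_XN_X\le(\sqrt d+\sqrt{\log2})^2+1=d+\mathcal{O}(\sqrt d)$.
    The coefficient of $d$ cannot be lowered,
    since a standard Gaussian has $\alpha_X=1/2$ and, by \citet{wen62}, $N_X=2d$.
\end{rem}

\section{Application}\label{sec:app}
In randomized cubature the target point is the mean,
and moments are usually more accessible than depth.
For a centered $X$ with nonsingular covariance matrix $V$, let
\[
    \kappa(X):=\sup_{\|c\|_2=1}\E{\bigl|c^\top V^{-1/2}X\bigr|^3},
\]
where $\|\cdot\|_2$ is the Euclidean norm.
\citet[Theorem 19]{hlo23} derive $N_X\le17d\bigl(1+\frac94\kappa(X)^2\bigr)$
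from the Berry--Esseen theorem.
They observe that their depth argument appears to depend on the vectors being identically distributed,
and for the general case they suggest a multivariate Berry--Esseen approach,
which carries a factor $d^{7/2}$.
Theorem \ref{thm:weight}, together with a standard Paley--Zygmund type estimate,
keeps the factor linear in $d$.

\begin{cor}
    Suppose $X_1,\ldots,X_n$ are independent centered random vectors in $\R^d$
    with nonsingular covariance matrices $V_i$ and $\kappa(X_i)\le\kappa$.
    If $n\ge12d\kappa^2$, then $\P{0\in\cv\{X_1,\ldots,X_n\}}>1-2^{-d}$.
\end{cor}
\begin{proof}
    Every nonzero linear functional of $X_i$ is a positive multiple of some
    $Y=c^\top V_i^{-1/2}X_i$ with $\|c\|_2=1$.
    Here $\E{Y}=0$ and $\E{Y^2}=1$, so two uses of the Cauchy--Schwarz inequality give
    \[
        1=\E{Y^2}^2\le\E{|Y|^3}\E{|Y|}
        \le2\kappa\,\E{\max\{-Y,0\}}\le2\kappa\,\P{Y\le0}^{1/2}.
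    \]
    Thus $\alpha_{X_i}\ge1/(4\kappa^2)$ and $\sum_i\alpha_{X_i}\ge3d$.
    Theorem \ref{thm:weight} with $\ve=0$ and $t=1/2$ yields $q\le2^de^{-3d/2}<2^{-d}$.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}
The inequality $\alpha_XN_X\le3d+1$ comes from comparing two numbers.
A sample whose hull misses the origin has at least $2^{n-d}$ witnesses,
whereas a random sample has at most $(2-\alpha_X)^n$ on average.
The dimension enters only the first number, through Carath\'eodory's theorem,
and the distribution enters only the second, through the definition of depth.
Because of this separation, the proof applies unchanged
to distributions with atoms, to the $\ve$-relaxation and to non-identical vectors.

\end{document}
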